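\documentclass{llncs}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage[ruled,vlined]{algorithm2e}

\newcommand{\fin}{\mathit{end}}

\begin{document}

\title{Linear-Time Algorithms for Recognizing Path Graphs and Finding Their Minimal Forbidden Subgraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
Path graphs are the intersection graphs of paths in a tree. Since 1993, the best established bound for recognizing them has been $O(p(n+m))$, for a graph with $n$ vertices, $m$ edges and $p$ maximal cliques. We give a deterministic $O(n+m)$ algorithm, which also yields this bound for directed path graphs. L\'ev\^eque, Maffray and Preissmann determined the minimal graphs that are not path graphs. When our algorithm rejects a graph, it returns one of these as an induced subgraph, within the same bound.
\end{abstract}

\section{Introduction}

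A {\em path model} of a graph consists of a tree and, for each vertex, a path in the tree, such that two vertices are adjacent exactly when their paths share a node. The graphs that have a path model are the {\em path graphs}. If the edges of the tree can be oriented so that all of the paths are directed, the graph is a {\em directed path graph}. Requiring the tree to be a path gives the interval graphs, and allowing arbitrary subtrees in place of paths gives the chordal graphs. These two classes, between which the path graphs lie, have been recognizable in linear time since 1976~\cite{BL76,RTL76}.

We regard a row of a binary matrix $M$ as the set of columns where it has a 1, and write $size(M)$ for the total number of rows, columns and 1's. A {\em tree support} of $M$ is a tree on the columns in which every row induces a connected subgraph. It is a {\em path support} if every row induces a path. A tree support that is itself a path is a consecutive-ones ordering. By a {\em clique} we mean a maximal complete subgraph, and the {\em clique matrix} of a graph is the incidence matrix of its vertices (rows) and cliques (columns). Gavril showed that a graph is a path graph if and only if its clique matrix has a path support~\cite{Gav78}.

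Path graphs were introduced by Renz in 1970~\cite{Renz70}. Gavril recognized them in $O(n^4)$ time~\cite{Gav78}. Using a decomposition of Monma and Wei~\cite{MW86}, Sch\"affer obtained $O(p(n+m))$, where the number $p$ of cliques can be $\Theta(n)$~\cite{Sch93}. The later algorithms of Chaplick~\cite{Chap08} and, in 2025, of Balzotti~\cite{Bal25} have the same bound, which is also the best known for directed path graphs~\cite{CGLT10,Bal25}. Dahlhaus and Bailey announced a linear bound in an extended abstract~\cite{DB96}, but their algorithm is not considered complete or correct (see~\cite{Bal25} and~\cite[Section 2.1.4]{Chap08}), and we make no use of it. Finding a path support of an arbitrary matrix is known as the {\em consecutive-retrieval} or {\em path-based tree support} problem. It has polynomial algorithms that are not linear~\cite{SW94,BCPS12}.

In this paper, we find a path support of a matrix, or determine that it has none, in $O(size(M))$ time. This gives linear-time recognition of path graphs and of directed path graphs. We also find a minimal forbidden induced subgraph, in $O(n+m)$ time, in any graph that is not a path graph. These subgraphs were listed by L\'ev\^eque, Maffray and Preissmann~\cite{LMP09}. We know of no earlier bound for finding one that improves on calling a recognition algorithm once per vertex.

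Our approach has parallels with the algorithms of Lindzey and McConnell for finding Tucker submatrices and Lekkerkerker-Boland subgraphs~\cite{LM14}. The overlap graph of the rows is too large to construct, and they extract from it only a chordless path, at a cost proportional to the number of 1's. Such a path has a rigid layout, up to reversal~\cite{MPT98}, so a conflict with another row shows up on a few columns, as a {\em 1-0-1} or a {\em 0-1-0 configuration}. They then turn a forbidden submatrix into a forbidden subgraph by {\em completing} its columns with additional vertices, whose existence they derive from a clique tree.

This does not apply directly to trees, where overlapping rows need not line up. The rows $\{a,b\}$, $\{a,c\}$ and $\{a,d\}$ overlap pairwise, and a star is a path support for them. We work with certain intersections of rows, the {\em basic sets}, and compare two of these only when they lie in a common row. When there is a path support, the maximal basic sets in a row form a chordless path in the overlap graph, and the same happens recursively inside each basic set. We show that all of these paths together have linear size and can be found in linear time. Each contributes a binary choice of direction, and avoiding 0-1-0 configurations reduces to a 2-coloring problem. If it has no solution, we complete columns, as in~\cite{LM14}, to obtain a forbidden subgraph. We also call the algorithm of~\cite{LM14} itself, when the neighborhood of a vertex is not an interval graph.

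Two other ingredients have precedents. The description of all tree supports in Lemma~\ref{lem:supports} is a form of a known description of all clique trees~\cite{HL89}, and the basic sets were studied by De Caria and Gutierrez~\cite{DG14}. Apollonio and Balzotti reduced the conditions of Monma and Wei to 2-coloring problems, posed separately at each clique separator~\cite{AB23}, and odd cycles and paths of the wrong parity are central to~\cite{LMP09}. Our contribution is a single system of constraints of linear size, and a way to construct it, and to extract a subgraph from it, in linear time.

\section{Preliminaries}\label{sect:prelim}

Two sets {\em overlap} if they intersect and neither contains the other. The {\em overlap graph} of a family of sets joins the pairs that overlap. We write $[a,b]$ for the path between nodes $a$ and $b$ of a tree. Subtrees of a tree that intersect pairwise have a common node (the {\em Helly property}). We use the following results.

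\begin{theorem}\label{thm:known}
Each of the following takes linear time.
\begin{enumerate}
\item Finding a tree support of a matrix, or determining that it has none~\cite{TY84}.
\item Deciding whether a matrix has a consecutive-ones ordering~\cite{BL76}.
\item Finding a chordless cycle of length at least four in a graph that is not chordal~\cite{TY84}, or the clique matrix, of size $O(n+m)$, of a graph that is~\cite{RTL76}. This matrix has a tree support.
\item Finding a minimal induced subgraph that is not an interval graph, in a graph that is not an interval graph~\cite{LM14}.
\end{enumerate}
\end{theorem}

If the columns can be split into two nonempty parts so that no row meets both, the parts can be solved separately and their supports joined by any edge. We assume henceforth that this is not the case, so every edge of every tree support lies in a row. We also assume that a tree support $T_0$ has been found.

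A set of columns is {\em closed} if it is a nonempty intersection of one or more rows. A closed set is connected in every tree support.

\begin{definition}
Let $T$ be a tree support. The {\em span} of an edge of $T$ is the intersection of the rows that contain both of its ends. The spans are the {\em basic sets}. The {\em own edges} of a basic set $B$ are the edges whose span is $B$. The {\em blocks} of $B$ are the column sets of the components left when its own edges are deleted from $T[B]$.
\end{definition}

A basic set has at least two blocks. A closed set that contains an edge contains its span. This gives two facts that we use throughout:
\begin{itemize}
\item A closed set that does not contain a basic set $B$ contains no own edge of $B$, so it meets at most one block of $B$.
\item The span of an edge inside a row or a block is a subset of that row or block.
\end{itemize}

\begin{lemma}\label{lem:supports}
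The basic sets and their blocks are the same for all tree supports. Suppose that for each basic set with $r$ blocks we choose $r-1$ pairs of its columns that join its blocks into a tree. Then the chosen pairs are the edges of a tree support.
\end{lemma}
\begin{proof}
Let $T$ and $T'$ be tree supports, and let $e$ be an edge of $T$ with span $B$. The path of $T'$ between the ends of $e$ lies in $B$, and it has an edge $f$ that joins the two components of $T-e$. The span of $f$ is a subset of $B$. It is connected in $T$, so it contains $e$, and hence it equals $B$. Thus the basic sets agree. Two distinct columns of $B$ are in the same block if and only if they are connected by a sequence of intersecting basic sets that are proper subsets of $B$, so the blocks agree.

The number of chosen pairs is the number of edges of $T_0$. By induction on size, they connect each basic set, since each of its blocks is connected in $T_0$ by edges whose spans are smaller basic sets inside the block. In the same way, they connect each row, and the set of all columns.
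\end{proof}

\begin{definition}
The {\em children} of a row or of a block are the maximal basic sets contained in it. The children of a basic set are those of its blocks, that is, the maximal basic sets properly contained in it. The {\em parents} of a basic set are the rows and basic sets of which it is a child. Two children of the same row or block that intersect are a {\em linked pair}.
\end{definition}

Rows, blocks and basic sets are separate objects, even when they are equal as sets. Every row that contains a basic set $B$ is a parent of $B$ or contains one. Therefore, {\em a basic set is the intersection of its parents}.

Call a row $v$ {\em straight} if it induces a path in some tree support. If $M$ has a path support, all rows are straight. A row $v$ is straight if and only if the restriction of $M$ to the columns of $v$ has a consecutive-ones ordering: a path on $v$ in a tree support is such an ordering, and replacing $T_0[v]$ by such an ordering gives a tree support. So one row can be tested in $O(size(M))$ time, but we cannot afford to test them all this way. When a straight row is laid out as a path, its closed subsets and blocks are intervals.

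\begin{lemma}\label{lem:children}
Let $v$ be a row that is a path in a tree support.
\begin{enumerate}
\item No column lies in three pairwise incomparable basic subsets of $v$.
\item Let $X \subseteq v$ be a row or a block with at least two columns, and let $B_1,\ldots,B_k$ be its children from left to right. Their overlap graph is the chordless path $(B_1,\ldots,B_k)$. The set $B_i \cap B_{i+1}$ lies in the last block of $B_i$ and in the first block of $B_{i+1}$.
\end{enumerate}
\end{lemma}
\begin{proof}
If three pairwise incomparable intervals share a column, every edge of the middle one lies in one of the other two. Applied to an own edge, this shows that the middle one is contained in another, a contradiction.

The children of $X$ are incomparable intervals that cover its edges, so consecutive ones intersect. By the first part, no others do. The set $B_i \cap B_{i+1}$ is a suffix of $B_i$ and a prefix of $B_{i+1}$, and it contains no own edge of either.
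\end{proof}

Most of our lemmas describe the sets that lie in a straight row. The procedures test the properties they depend on, in steps labeled {\em check}. When a check fails, the algorithm stops and reports a row that contains the sets being examined. That row is not straight.

\section{Finding the basic sets of a matrix, given a tree support}

Intersecting all of the rows that contain an edge, for every edge, can take more than linear time. Algorithm~\ref{alg:BasicSets} intersects only the parents. By Lemma~\ref{lem:children}, each column of a parent is then used at most twice.

The {\em weight} of an edge of $T_0$ is the number of rows that contain it, and $d(c)$ is the number of rows that contain column $c$. To {\em store} a set $X$ is to make a copy of $T_0[X]$, and to record a row that contains $X$. Each column and edge of $T_0$ has a list of its copies. A new copy of an edge is {\em uncovered}.

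\begin{algorithm}
\KwData{A matrix $M$ and a tree support $T_0$.}
\KwResult{The basic sets with their blocks and parents, or a row that is not straight.}
Store every row\;
\For{each edge $e$ of $T_0$, in nondecreasing order of weight}{
 \If{$e$ has not been labeled as an own edge}{
  Let $\mathcal{P}$ be the stored sets that have an uncovered copy of $e$\;
  Store their intersection $B$\;
  Label the edges of $B$ that have the weight of $e$ as its own edges\;
  Label each column of the copy of $B$ with its block\;
  \For{each $X \in \mathcal{P}$}{
   Cover the edges of $B$ in the copy of $X$\;
   Add a pointer from each column of $B$ in $X$ to its copy in $B$\;
   Check that none of these columns now has three pointers\;
  }
  \If{some $c \in B$ lies in more than $54\,d(c)$ stored sets}{
   Report a row that is not straight (Lemma~\ref{lem:count})\;
  }
 }
}
\caption{{\tt BasicSets}$(M,T_0)$\label{alg:BasicSets}}
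\end{algorithm}

\begin{lemma}\label{lem:BasicCorrect}
Whenever {\tt BasicSets} stores a set $B$ for an edge $e$, $B$ is the span of $e$ and $\mathcal{P}$ is its set of parents. All basic sets that properly contain $B$ have already been stored.
\end{lemma}
\begin{proof}
We use induction on the number of sets stored. If an edge $f$ lies in the span of $e$, every row that contains $e$ contains $f$. Thus the weight of $f$ is at least that of $e$, with equality exactly when the spans are equal. So own edges are labeled correctly, and supersets are stored first.

A previously stored set $X$ contains the span of $e$ if and only if it contains $e$. Such a set fails to be a parent if and only if some other child of $X$ contains $e$. That child properly contains the span, so it was stored earlier, and it covered $e$ in $X$. Conversely, only such a child can have covered $e$ in $X$. Hence $\mathcal{P}$ is the set of parents, and its intersection is the span.
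\end{proof}

\begin{lemma}\label{lem:count}
Suppose no check has failed and a column $c$ lies in more than $54\,d(c)$ stored sets. Then a row that is not straight can be found in time proportional to the number of these sets.
\end{lemma}
\begin{proof}
Let $\Gamma$ be the digraph on the stored sets that contain $c$, with arcs from parents to children. Its nodes are $d=d(c)$ rows and some number $b$ of basic sets, and all out-degrees are at most two. Call a node {\em plain} if it has out-degree two, it has at most two parents, and each of its parents has out-degree two.

Let $\delta$ be the total amount by which out-degrees fall short of two, and let $\varepsilon$ be the total amount by which in-degrees exceed two. A basic set with only one parent is equal to that parent, which must be a row, so there are at most $d$ such sets. Counting the arcs gives $2b+\varepsilon-d \leq 2(b+d)-\delta$, so $\delta+\varepsilon \leq 3d$. At most $2\delta+\varepsilon \leq 6d$ nodes are not plain. Any $s$ nodes have at most $2s+3d$ parents, so the nodes that are not plain have at most $15d$ parents and $33d$ grandparents. Since $6+15+33=54$, some node $X$ is plain together with all of its children and grandchildren in $\Gamma$. A scan of $\Gamma$ finds it.

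We claim that no row containing $X$ is straight. Suppose otherwise. In $\Gamma$, let $B,B'$ be the children of $X$ and let $D,D'$ be those of $B$. By Lemma~\ref{lem:children}, two of $D,D',B'$ are comparable. Since $B' \not\subseteq B$, we may assume that $D \subsetneq B'$. Then $D$ has a basic parent $P \subseteq B'$, and $P \neq B$. Since $D$ is plain, $D = B \cap P$, and $P$ has a second child $D''$ in $\Gamma$. Neither $D'$ nor $D''$ is contained in $D$, so $D' \not\subseteq P$ and $D'' \not\subseteq B$. Thus $D,D',D''$ are pairwise incomparable subsets of $X$ that contain $c$, contradicting Lemma~\ref{lem:children}.
\end{proof}

\begin{lemma}\label{lem:BasicTime}
{\tt BasicSets} takes $O(size(M))$ time, and the sets it stores have total size $O(size(M))$.
\end{lemma}
\begin{proof}
The last test enforces the bound on size. To store a row, root $T_0$ and test, for each column of the row, whether the column above it is in the row. This also gives the weights, which we bucket sort. The list of copies of each edge is scanned at most once to find $\mathcal{P}$.

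We find $B$ by searching outward from $e$ in all members of $\mathcal{P}$ at once. On reaching a column $c$, we hold its copy in each $X \in \mathcal{P}$. We put each copy of an edge incident to these into a bucket for the corresponding edge of $T_0$. The edges of $B$ at $c$ are those whose buckets receive $|\mathcal{P}|$ copies, and the buckets lead to the copies of the next columns. The cost at $c$ is the sum of its degrees in the trees $T_0[X]$. Each copy of $c$ that is used receives a pointer, so it is used at most three times in all. The total is therefore proportional to the size of the stored sets.
\end{proof}

\section{Finding a path support of a matrix}\label{sect:support}

In a path support, each basic set is a concatenation of its blocks. We must decide which two blocks go at its ends, and which way they face. The end columns of a block depend on decisions about smaller sets, so we need names for them that do not.

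\begin{definition}\label{def:ports}
Suppose two blocks of every basic set have been designated as {\em outer}. A {\em port} is a pair $(F,L)$, where $L$ is an outer block of the basic set $F$. It {\em belongs to} $F$. The {\em ports of a block} $K$ are the ports $(F,L)$ such that $F$ is a child of $K$ and $L$ meets no other child of $K$.
\end{definition}

The port $(F,L)$ stands for the end of $F$ that is to lie in $L$. Blocks that are equal as sets have the same ports. The algorithm {\em marks} some blocks, and chooses the outer blocks to include the marked ones. In particular, for every linked pair $A,B$, it marks the blocks of $A$ and of $B$ that contain $A \cap B$.

\begin{lemma}\label{lem:ports}
A block $K$ with at least two columns that lies in a straight row has exactly two ports, $(F,L)$ and $(F',L')$, where $F$ and $F'$ are its first and last children. The sets $L$ and $L'$ are disjoint, and a closed set that meets both contains $K$.
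\end{lemma}
\begin{proof}
If $K$ has one child, then $F=F'=K$, and $L,L'$ are different blocks of $F$, which gives the result. Otherwise, apply Lemma~\ref{lem:children}. Both outer blocks of an interior child meet other children, and exactly one outer block of each of $F,F'$ does. This gives the two ports, and $L \cap F' = \emptyset$. A closed set that meets $L$ and $L'$ contains an edge of $K$ that leaves $L$. The only child that can contain this edge is $F$, so it is an own edge of $F$. The closed set therefore contains $F$. Likewise it contains $F'$, hence both ends of $K$, hence $K$.
\end{proof}

For each port $(D,K)$ with $|K| \geq 2$, we introduce a variable $y(D,K)$, whose value is one of the two ports of $K$. It tells which end of $K$ is an end of $D$. A constraint either {\em forces} a variable to take a given value, or is an {\em inequality} between two variables that have the same block. The method is summarized as Algorithm~\ref{alg:PathSupport}.

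\begin{algorithm}
\KwData{A matrix $M$ and a tree support $T_0$.}
\KwResult{A path support, a row that is not straight, a basic set with three marked blocks, or a conflict.}
{\tt BasicSets}$(M,T_0)$\;
\For{each row or block with at least two columns}{
 Check that the overlap graph of its children is a path\;
}
\For{each linked pair $A,B$ of children of each row or block $X$}{
 {\tt Link}$(A,B,v)$, where $v$ is a row that contains $X$\;
}
\lIf{a basic set has three marked blocks}{report it and stop}
Choose two outer blocks of each basic set, including the marked ones\;
Check that each block with at least two columns has exactly two ports, and that each forced value names exactly one of them\;
$y \longleftarrow$ {\tt Solve}; if it finds a conflict, report it and stop\;
$T \longleftarrow$ {\tt BuildTree}$(y)$\;
Check that each row is a path in $T$, and return $T$\;
\caption{{\tt PathSupport}$(M,T_0)$\label{alg:PathSupport}}
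\end{algorithm}

\subsection{{\tt Descend}}

\begin{definition}
A basic set $E$ is a {\em tail} of a basic set $D$ {\em in row $v$} if $D$ and $E$ overlap and both lie in $v$. Its {\em trace} $D \cap E$ lies in one block $K$ of $D$, and we say that the tail is {\em at} $K$.
\end{definition}

If $v$ is a path, the trace must contain an end of $D$. Otherwise $E$ would read 0-1-0 along $D$ and have another 1 outside it, which is the second obstruction of~\cite{LM14}. Algorithm~\ref{alg:Descend} translates this requirement into constraints. Since the outer blocks are chosen later, a forced value is at first recorded by its description.

\begin{algorithm}
\KwData{A tail $E$ of $D$ in row $v$.}
\KwResult{Marks and forced values, each tagged with $E$ and $v$.}
$I \longleftarrow D \cap E$; choose a column $c \in I$\;
\While{true}{
 Let $K$ be the block of $D$ that contains $c$, and mark it\;
 \lIf{$|K|=|I|$}{leave the loop}
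 \If{the first or last child $F$ of $K$ is a subset of $I$}{
  Force $y(D,K)$ to be the port of $K$ that belongs to $F$\;
  Leave the loop\;
 }
 Check that exactly one child $F$ of $K$ contains $c$\;
 Force $y(D,K)=(F,L)$, where $L$ is the block of $F$ that contains $c$\;
 $D \longleftarrow F$\;
}
Check that $I \subseteq K$, and return $(D,K)$\;
\caption{{\tt Descend}$(D,E,v)$\label{alg:Descend}}
\end{algorithm}

\begin{lemma}\label{lem:Descend}
Suppose $D$ and $E$ lie in a row that is a path in some tree support, and let $z$ be the end of $D$ that lies in $I$. Then no check of {\tt Descend} fails, and the following hold for every pair $(D',K)$ that it visits.
\begin{enumerate}
\item $E$ is a tail of $D'$ at $K$ with trace $I$, and $z$ is an end of $D'$.
\item If $y(D',K)$ is forced to be $(F,L)$, then $I \neq K$, $(F,L)$ is a port of $K$, $z \in F$, and $L$ meets $I$.
\item If $(D',K)$ is the returned pair, then either $K=I$ or the forced value has $F \subseteq I$. No basic subset of $K$ properly contains $I$.
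\end{enumerate}
\end{lemma}
\begin{proof}
Lay the row out so that $I$ is a proper prefix of $D$. The first statement holds initially. Suppose it holds for $(D',K)$. Then $I$ is a prefix of $K$, and if $|K|=|I|$ we are done. Otherwise, the last child of $K$ is not a subset of $I$. The first child $F$ is the only one that contains $z$, and it is comparable with $I$.

If $F \subseteq I$, then $K$ has at least two children, and exactly one of its ports belongs to $F$, by Lemma~\ref{lem:ports}. A basic subset of $K$ that contains $I$ contains $z$, so it lies in $F$. All of the statements hold.

Otherwise, $I$ is a proper prefix of $F$. Then $E$ is a tail of $F$ with trace $I$, at the first block $L$ of $F$. By Lemma~\ref{lem:children}, $L$ meets no other child of $K$. So the check succeeds, and $(F,L)$ is visited next. It is marked, hence it is a port of $K$.
\end{proof}

\subsection{{\tt Link}}

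For the union of a linked pair $A,B$ to be a path, each must have an end in $A \cap B$, and these ends must be different unless $|A \cap B|=1$. Algorithm~\ref{alg:Link} imposes these conditions.

\begin{algorithm}
\KwData{A linked pair $A,B$ and a row $v$ that contains both.}
\KwResult{Marks and constraints for the pair.}
$I \longleftarrow A \cap B$\;
$(D,K) \longleftarrow$ {\tt Descend}$(A,B,v)$\;
$(D',K') \longleftarrow$ {\tt Descend}$(B,A,v)$\;
\eIf{$K=K'=I$}{
 \lIf{$|I| \geq 2$}{add $y(D,K) \neq y(D',K')$, tagged with $v$}
}{
 Exchange the roles of $A$ and $B$, if necessary, so that $K' \neq I$\;
 Check that some child $E$ of $K'$ overlaps $I$\;
 {\tt Descend}$(A,E,v)$\;
}
\caption{{\tt Link}$(A,B,v)$\label{alg:Link}}
\end{algorithm}

The check succeeds if the pair lies in a straight row. Indeed, some edge of $K'$ leaves $I$, and a child that contains this edge does not contain $I$, by Lemma~\ref{lem:Descend}. Since $E \subseteq B$, we have $A \cap E = I \cap E$, so $E$ is a tail of $A$.

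Whether or not $v$ is straight, an inequality concerns two basic subsets $D,D'$ of $v$ that have the same block $I$. They are distinct, since their intersection lies in $I$.

\begin{lemma}\label{lem:LinkTime}
All calls to {\tt Link} together take $O(size(M))$ time.
\end{lemma}
\begin{proof}
At the start of {\tt Descend}, flag the columns of $I$ and find the copy of $c$ in $D$. An iteration then takes $O(1)$ time. The copy of $c$ gives its block and points to its copies in the children. Since $I$ is closed, a child is a subset of $I$ if and only if both ends of one of its own edges are flagged. The set $D$ shrinks in each iteration, so the call takes $O(|D|+|E|)$ time.

The children of any row or block $X$ have total size at most $2|X|$. Hence $E$ can be found in $O(|B|)$ time, and {\tt Link} takes $O(|A|+|B|)$ time. A child of $X$ is in at most two of the linked pairs of $X$, so these pairs cost $O(|X|)$. The result follows from Lemma~\ref{lem:BasicTime}.
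\end{proof}

\begin{lemma}\label{lem:necessary}
If $M$ has a path support, then no basic set has three marked blocks, and the constraints have a solution, however the unmarked outer blocks are chosen.
\end{lemma}
\begin{proof}
Fix a path support. By Lemma~\ref{lem:Descend}, every marked block of a basic set contains one of its ends, so there are at most two. No block contains both ends. Assign the two ends of each basic set to the two ports that belong to it, so that a marked block receives the end it contains. Let $\zeta(a)$ be the end assigned to port $a$.

The two ports of a block $K$ receive the two ends of $K$. This is immediate if $K$ has one child. Otherwise, the last block of the first child is marked and receives the right end of that child. The other port of that child, which is a port of $K$, receives the left end of $K$. The last child is symmetric.

For a marked port $a=(D,K)$ with $|K| \geq 2$, the column $\zeta(a)$ is an end of $K$. Let $y(a)$ be the port of $K$ that receives it. No other variable occurs in a constraint.

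In a call to {\tt Descend}, every visited port has $\zeta(a)=z$, in the notation of Lemma~\ref{lem:Descend}. A forced value is either the next visited port or the only port of $K$ that belongs to the child containing $z$. In both cases it receives $z$, so the constraint holds. For an inequality between $y(a)$ and $y(b)$, the columns $\zeta(a)$ and $\zeta(b)$ are the ends of the overlapping intervals $A$ and $B$ that lie in $I$. They differ because $|I| \geq 2$, so $y(a) \neq y(b)$.
\end{proof}

\subsection{{\tt Solve}}

Consider the graph whose vertices are the variables and whose edges are the inequalities. All variables in a component have the same block, and hence the same two possible values.

\begin{definition}\label{def:conflict}
A {\em conflict} is a sequence $y(D_1,K),\ldots,y(D_q,K)$ of distinct variables that is either
\begin{enumerate}
\item a cycle, where $q \geq 3$ is odd; or
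\item a path, where $q \geq 1$, the first variable is forced to be $\pi_1$, the last is forced to be $\pi_2$, and $\pi_1=\pi_2$ if and only if $q$ is even.
\end{enumerate}
\end{definition}

{\tt Solve} performs a breadth-first search of each component. It starts at a forced variable, with a forced value, if there is one, and it alternates the values from level to level. If this violates an inequality, the search tree gives an odd cycle. If it violates a forced value, the path from the root is a conflict. So {\tt Solve} returns a solution or a conflict in linear time.

\subsection{{\tt BuildTree}}

Given a solution $y$, define $\fin(D,K)$ to be the column of $K$ if $|K|=1$, and to be $\fin(y(D,K))$ otherwise. By induction, $\fin(D,K) \in K$. The two {\em terminals} of a block are the columns $\fin(\pi)$ for its two ports $\pi$. A block with one column has that column as both terminals. Thus $\fin(D,K)$ is a terminal of $K$.

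For each basic set $D$, {\tt BuildTree} lists the blocks as $K_1,\ldots,K_r$, with the outer blocks first and last. It calls one terminal of each block {\em left} and the other {\em right}, so that $\fin(D,K_1)$ is left and $\fin(D,K_r)$ is right. For each $i<r$, it joins the right terminal of $K_i$ to the left terminal of $K_{i+1}$. By Lemma~\ref{lem:supports}, the result $T$ is a tree support.

\begin{lemma}\label{lem:sufficient}
Every straight row is a path in $T$.
\end{lemma}
\begin{proof}
Let $v$ be straight. Call a basic subset of $v$ {\em good} if it is a path in $T$ whose ends are the columns $\fin(a)$ for the two ports $a$ that belong to it.

We first show that if both members of a linked pair $A,B$ are good, then $A \cup B$ is a path. The set $I=A \cap B$ is a proper subpath of each. The forced values give the same value of $\fin$ to all ports visited by a call to {\tt Descend}, and this column lies in the trace, by Lemma~\ref{lem:Descend}(3). So $I$ contains exactly one end $z_A$ of $A$ and exactly one end $z_B$ of $B$. If $|I|=1$, we are done. Otherwise, it suffices to show that $z_A \neq z_B$, since $A$ and $B$ then extend $I$ at opposite ends.

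If {\tt Link} added an inequality, then $z_A$ and $z_B$ lie in the blocks of different ports of $I$, which are disjoint. Otherwise, the call {\tt Descend}$(A,E,\cdot)$ ensures that $z_A \in E$. If $z_A=z_B$, then $E$ and $I$ are subpaths of $B$ that contain the same end of $B$. They are then comparable, contradicting the choice of $E$.

It follows that a row or block $X \subseteq v$ whose children are good is a path. Indeed, every edge of $T[X]$ lies in a child, and a column lies in at most two children, which are then linked. So no column has degree three in $T[X]$. If $X$ is a block with a port $(F,L)$, then $\fin(F,L)$ is an end of $F$ that lies in no other child, so it is an end of $X$. Hence the ends of $X$ are its terminals.

If all children of a basic set are good, {\tt BuildTree} therefore joins its blocks end to end, and it is good. By induction on size, all basic subsets of $v$ are good, so $v$ is a path.
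\end{proof}

{\bf Example:}
{\em Let the rows be $\{g,a\}$, $v_0=\{g,a,b,d_1\}$, $v_1=\{a,b,d_1,d_2\}$ and $v_2=\{a,b,d_2\}$, and let $T_0$ be the star with center $a$. The basic sets are $E=\{g,a\}$, $K=\{a,b\}$, $D_1=K \cup \{d_1\}$ and $D_2=K \cup \{d_2\}$. The linked pair $E,D_1$ in $v_0$ forces $y(D_1,K)=(K,\{a\})$. The linked pair $D_1,D_2$ in $v_1$ gives $y(D_1,K) \neq y(D_2,K)$. So $a$ is an end of $D_1$ and $b$ is an end of $D_2$, and $T$ has the edges $ga$, $ab$, $bd_1$ and $ad_2$. If $g$ is added to $v_2$, the basic sets do not change and all rows remain straight. However, $y(D_2,K)$ is now also forced to be $(K,\{a\})$, which is a conflict with $q=2$.}

\begin{theorem}\label{thm:support}
It takes $O(size(M))$ time to find a path support of a matrix $M$, or to determine that it has none.
\end{theorem}
\begin{proof}
Find $T_0$ by Theorem~\ref{thm:known}, and call {\tt PathSupport}. A tree that it returns has been checked. A failed check exhibits a row that is not straight; for the last check, this is Lemma~\ref{lem:sufficient}. The other two outcomes exclude a path support by Lemma~\ref{lem:necessary}.

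The overlap graph of the children of $X$, and the ports of $X$ if it is a block, are found in $O(|X|)$ time from the columns of $X$ that have two pointers. The values of $\fin$ take $O(1)$ time each, if the basic sets are taken in the reverse of the order in which they were stored. The last check counts degrees in the subtree induced by each row, which is found as in Lemma~\ref{lem:BasicTime}. The bound now follows from Lemmas~\ref{lem:BasicTime} and~\ref{lem:LinkTime}.
\end{proof}

\begin{corollary}\label{cor:recognition}
Path graphs and directed path graphs can be recognized, and models for them constructed, in $O(n+m)$ time.
\end{corollary}
\begin{proof}
Reject the graph if it is not chordal, and otherwise apply Theorem~\ref{thm:support} to its clique matrix. Given a path support of the clique matrix, the linear-time algorithm of Chaplick, Gutierrez, L\'ev\^eque and Tondato~\cite{CGLT10} constructs a directed path model or determines that there is none.
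\end{proof}

\section{Finding a minimal forbidden subgraph}

An {\em obstruction} is an induced subgraph that is not a path graph, but becomes one when any vertex is deleted. A chordless cycle of length at least four is an obstruction. We may therefore assume that $G$ is connected and chordal, that $M$ is its clique matrix, and that {\tt PathSupport} has not returned a tree. We identify vertices with rows, so two vertices are adjacent exactly when they intersect.

Suppose $G[W]$ is not a path graph, and that all but $O(1)$ vertices of $W$ are known to lie in every obstruction in $G[W]$. We can {\em trim} $W$ by taking the remaining vertices in turn, and deleting each one whose deletion does not leave a path graph. This yields an obstruction in $O(n+m)$ time, by Corollary~\ref{cor:recognition}. We show how to obtain such a set $W$ from each outcome of {\tt PathSupport}.

\subsection{Completing columns}

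The rows of a submatrix need not induce a graph whose clique matrix contains that submatrix. As in~\cite{LM14}, we repair this with additional vertices. A set $W$ of vertices {\em completes} a submatrix if it includes its rows and, for each 0 in a row $u$ and a column $c$, it includes a vertex of clique $c$ that is not adjacent to $u$. Such a vertex exists because $c$ is maximal.

In a path model of $G[W]$, the Helly property gives, for each column $c$ of the submatrix, a node common to the paths of all vertices of $W$ in clique $c$. We call this node $c$ as well. For a row $u$ of the submatrix, {\em node $c$ lies on the path of $u$ if and only if $c \in u$.} We can then apply the following form of the 0-1-0 configuration.

\begin{lemma}\label{lem:010}
Let $g,\alpha,\beta,\gamma$ be nodes on one path of a tree. Suppose that one subtree contains $\alpha,\beta,\gamma$ but not $g$, and another contains $g$ and $\alpha$ but neither $\beta$ nor $\gamma$. Then $\alpha \notin [\beta,\gamma]$.
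\end{lemma}
\begin{proof}
The first subtree shows that $g \notin [\beta,\gamma]$. If $\alpha \in [\beta,\gamma]$, then $[g,\alpha]$ contains $\beta$ or $\gamma$, which the second subtree excludes.
\end{proof}

When there are many columns to complete, we read the vertices off $T_0$. An {\em exit} of a block $K$ is an edge $e=kd$ of $T_0$ with $k \in K$ and $d \notin K$. We call $d$ its {\em far end}. A {\em guard} of $e$ is a row that contains $d$ but not $k$; there is one, since $d$ is a maximal clique. A guard lies in the component of $T_0-e$ that contains $d$, which gives the following.

\begin{proposition}\label{prop:guards}
Guards are disjoint from $K$, and guards of different exits of $K$ are distinct and nonadjacent. For a row $u$ that meets $K$, the following are equivalent: $u$ is adjacent to a given guard of $e$; $u$ contains the far end of $e$; $u$ contains the span of $e$.
\end{proposition}

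If $K$ is a block of $D$, then $D$ contains an exit of $K$, and its span is $D$. If $E$ is a tail of $D$ at $K$, then $E$ contains an exit of $K$, and its far end is not in $D$.

\subsection{A row that is not straight, or three tails}

\begin{lemma}\label{lem:notStraight}
Given a row $v$ that is not straight, it takes $O(n+m)$ time to find an obstruction.
\end{lemma}
\begin{proof}
Apart from empty rows, the restriction of $M$ to the columns of $v$ is the clique matrix of $G[N[v]]$, so this graph is not an interval graph. Adding a universal vertex to an interval graph gives an interval graph, so $G[N(v)]$ is not one either. The algorithm of~\cite{LM14} finds a minimal $X \subseteq N(v)$ such that $G[X]$ is not an interval graph. The graph $G[X \cup \{v\}]$ is not a path graph: by the Helly property, restricting a path model to the path of $v$ would give an interval model. Deleting any vertex of $X$ leaves an interval graph, so we can trim $X \cup \{v\}$.
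\end{proof}

\begin{lemma}\label{lem:threeTails}
Given tails $E_1,E_2,E_3$ at three different blocks of a basic set $D$, in rows $v_1,v_2,v_3$, it takes $O(n+m)$ time to find an obstruction.
\end{lemma}
\begin{proof}
Choose $\alpha_i \in E_i \cap D$ and $g_i \in E_i \setminus D$. Let $w_i$ be a row that contains $D$ but not $g_i$, and let $u_i$ be a row that contains $E_i$ but not $D$. Since $u_i$ meets only one block of $D$, it contains no $\alpha_j$ with $j \neq i$. Complete the submatrix on the rows $u_i,v_i,w_i$ and the columns $\alpha_i,g_i$ to a set $W$ of $O(1)$ vertices. In a path model of $G[W]$, Lemma~\ref{lem:010} shows that none of $\alpha_1,\alpha_2,\alpha_3$ lies between the other two. This is impossible, since all three lie on the path of $v_1$. Trim $W$.
\end{proof}

\subsection{Two tails at one block}

\begin{lemma}\label{lem:twoTails}
Let $E_1$ and $E_2$ be tails of $D$ at the same block $K$, in straight rows $v_1$ and $v_2$. If their traces are incomparable, it takes $O(n+m)$ time to find an obstruction.
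\end{lemma}
\begin{proof}
Take an exit of $K$ in $D$, with far end $d$ and guard $x$. For $j=1,2$, take an exit $f_j$ in $E_j$, with far end $g_j$ and guard $z_j$.

We claim that $g_2 \notin v_1$. Otherwise, the span of $f_2$, which is a subset of $E_2$, is a tail of $D$ at $K$ in $v_1$. Lay $v_1$ out as a path. Only one end of $D$ lies in $K$, and both this tail and $E_1$ contain it. Then $E_1 \cap D$ and $E_2 \cap D$ are intervals containing the same end of $D$, so they are comparable, a contradiction. Similarly, $g_1 \notin v_2$. Thus the three exits are distinct. By Proposition~\ref{prop:guards}, $x,z_1,z_2$ are pairwise nonadjacent, and among them, $v_j$ is adjacent exactly to $x$ and $z_j$.

Choose $\alpha \in (E_1 \cap K) \setminus E_2$ and $\beta \in (E_2 \cap K) \setminus E_1$. Let $u_1$ be a row that contains $E_1$ but not $\beta$, and let $u_2$ be a row that contains $E_2$ but not $\alpha$. Let $U$ be the set of rows that meet $K$ and do not contain $D$. They are adjacent to $v_1$ and $v_2$ but not to $x$. They include $u_1$ and $u_2$, and they induce a connected subgraph, since every edge of $T_0[K]$ lies in one of them. Find a shortest path $(z_1,p_1,\ldots,p_r,z_2)$ of $G$ whose interior lies in $U$.

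Suppose $r \leq 2$. Let $W$ be a set of $O(1)$ vertices that includes $x$ and this path, and completes the submatrix on the rows $u_1,u_2,v_1,v_2$ and the columns $\alpha,\beta,d,g_1,g_2$. Consider a path model of $G[W]$. Lemma~\ref{lem:010}, applied on $v_1$ with the subtrees $v_2$ and $u_1$, gives $\alpha \notin [\beta,d]$. Symmetrically, $\beta \notin [\alpha,d]$. Hence $d \in [\alpha,\beta]$. The union of the paths of $u_1,z_1,p_1,\ldots,p_r,z_2,u_2$ is connected and contains $\alpha$ and $\beta$, so it contains $d$. But $d$ lies on the path of $x$, which is adjacent to none of these vertices. So $G[W]$ is not a path graph, and we trim $W$.

If $r \geq 3$, let $W=\{x,v_1,v_2,z_1,p_1,\ldots,p_r,z_2\}$. In a path model of $G[W]$, choose nodes $\alpha$, $\beta$, $d$, $g_1$ and $g_2$ common to the paths of the triangles $p_1v_1v_2$, $p_rv_1v_2$, $xv_1v_2$, $z_1p_1v_1$ and $z_2p_rv_2$, respectively. Since $p_1$ and $p_r$ are nonadjacent, the same contradiction arises, with $p_1,p_r$ in place of $u_1,u_2$. Moreover, $G[W]$ is one of the minimal non-interval graphs of Lekkerkerker and Boland~\cite{LB62}, called $G_V(r+5)$ in~\cite{LM14}. So it is an obstruction.
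\end{proof}

\subsection{Conflicts}

\begin{definition}
A {\em ladder} is a graph on distinct vertices $x_1,\ldots,x_q$, $v_0,\ldots,v_q$ and two further disjoint sets $Y$ and $Z$, where $q \geq 2$, $|Y| \leq 4$, $|Z| \leq 2$, and as an exception $v_0=v_q$ is permitted, such that:
\begin{enumerate}
\item the $v_i$ are pairwise adjacent, and the neighbors of $x_i$ are exactly $v_{i-1}$ and $v_i$;
\item every vertex of $Y$ is adjacent to every $v_i$, and two vertices of $Y$ are nonadjacent;
\item no vertex of $Z$ is adjacent to any of $v_1,\ldots,v_{q-1}$.
\end{enumerate}
\end{definition}

\begin{lemma}\label{lem:ladder}
Given an induced ladder $H$ that is not a path graph, it takes $O(n+m)$ time to find an obstruction.
\end{lemma}
\begin{proof}
If $q \leq 4$, trim $H$. Otherwise, let $Q=(x_3,v_3,x_4,\ldots,v_{q-3},x_{q-2})$. The graph $H-Q$ has at most sixteen vertices. If it is not a path graph, trim it. Otherwise, we show that $H-w$ is a path graph for every $w \in Q$, so that $H$ can be trimmed.

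Take a path model of $H-Q$. The paths of $Y$ meet the path of $v_2$ in intervals, two of which are disjoint. Let the {\em core} be the subpath from the leftmost right endpoint of these intervals to the rightmost left endpoint. It meets all paths of $Y$. The two paths that define its ends are disjoint, by the Helly property, and the core is the path that connects them. So the path of every $v_i$ contains the core. The paths of the $x_i$ and of $Z$ avoid the core, since each of these vertices is nonadjacent to $v_2$ or to $v_{q-2}$.

Shorten the path of $v_2$ as much as possible while it contains the core and meets the path of $x_2$. Do the same for $v_{q-2}$ and $x_{q-1}$. This preserves the model, and each of the two paths now shares an end with the core.

Attach a new leaf at that end of $v_2$, and extend the path of $v_2$ to it. Represent $x_3$ by the leaf, and $v_3$ by the core together with the leaf. The path of $v_3$ again shares an end with the core, so we can continue along $Q$, stopping just before $w$. In the same way, add the part of $Q$ after $w$, in reverse order, starting from $v_{q-2}$. The result is a path model of $H-w$.
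\end{proof}

\begin{lemma}\label{lem:crowded}
Suppose a straight row $v$ contains distinct basic sets $D$ and $D'$ that both have $K$ as a block. Then $v$ contains no third basic set with block $K$, and no basic set that overlaps $K$.
\end{lemma}
\begin{proof}
When $v$ is laid out as a path, at most two of its edges leave $K$. One must be an own edge of $D$ and the other an own edge of $D'$. A basic subset of $v$ that meets $K$ and is not inside $K$ contains one of these edges, and hence contains $D$ or $D'$. So it does not overlap $K$. If it contains $D$ or $D'$ properly, then that set lies in one of its blocks, so $K$ is not one of its blocks.
\end{proof}

\begin{lemma}\label{lem:conflict}
Given a conflict whose forced values, if any, are tagged with straight rows, it takes $O(n+m)$ time to find an obstruction.
\end{lemma}
\begin{proof}
Use the notation of Definition~\ref{def:conflict}. For $1 \leq i<q$, let $v_i$ be the row that tags the inequality between the $i$th variable and the next, so that $v_i \supseteq D_i \cup D_{i+1}$. We first choose rows $v_0$ and $v_q$, columns $\alpha,\beta \in K$, and a set $Y$.

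If the conflict is a cycle, let $v_0=v_q$ tag the inequality that closes it. Let $\alpha$ and $\beta$ be any two columns of $K$, and let $Y$ consist of two nonadjacent vertices, one from each of these cliques.

If it is a path, let $(E_1,v_0)$ and $(E_2,v_q)$ tag the forced values $\pi_1$ and $\pi_2$. By Lemma~\ref{lem:Descend}, $E_1$ and $E_2$ are tails at $K$ of $D_1$ and $D_q$, neither contains $K$, and $E_j$ meets the block of $\pi_j$. By Lemma~\ref{lem:ports}, $E_j$ misses the block of the other port of $K$. There are two cases.
\begin{enumerate}
\item Suppose $\pi_1 \neq \pi_2$, so $q$ is odd. Choose $\alpha \in E_1$ in the block of $\pi_1$, and $\beta \in E_2$ in the block of $\pi_2$. These columns show that the traces are incomparable, so if $q=1$ we finish by Lemma~\ref{lem:twoTails}. Otherwise, choose rows $u_j \supseteq E_j$ with $\beta \notin u_1$ and $\alpha \notin u_2$.
\item Suppose $\pi_1=\pi_2=(F,L)$, so $q$ is even. If $E_1 \cap E_2 \cap K$ is empty, then neither $E_j$ contains $F$. They are then tails of $F$ at $L$ with disjoint traces, and we finish by Lemma~\ref{lem:twoTails}. Otherwise, choose $\alpha \in E_1 \cap E_2 \cap K$, choose $\beta$ in the block of the other port, and choose rows $u_j \supseteq E_j$ that do not contain $\beta$.
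\end{enumerate}
In both cases, each $u_j$ misses one of the cliques $\alpha,\beta$. Let $Y$ consist of $u_1$, $u_2$, and a nonneighbor of each in the clique that it misses.

For each $i$, take an exit of $K$ in $D_i$, with far end $d_i$ and guard $x_i$. For a path, also take an exit in each $E_j$, with far end $g_j$ and guard $z_j$, and let $Z=\{z_1,z_2\}$. The spans of these last exits overlap $K$. For a cycle, let $Z$ be empty. Let $H$ be the subgraph induced by the $x_i$, the $v_i$, $Y$ and $Z$.

Each vertex of $Y$ meets $K$ without containing it, so it is adjacent to every $v_i$ and to no $x_i$. By Proposition~\ref{prop:guards}, $x_i$ is adjacent to $v_{i-1}$ and $v_i$ and to no other chosen guard. Suppose some $v_i$ is adjacent to an $x_j$ or a vertex of $Z$ that the definition of a ladder forbids. By Proposition~\ref{prop:guards} and Lemma~\ref{lem:crowded}, $v_i$ is not straight, and we finish by Lemma~\ref{lem:notStraight}. We test for this by scanning the adjacency lists of the $v_i$, stopping at the first violation. Different positions on the ladder require different neighbors among the $x_j$, so a row that occupies two positions gives a violation, and no list is scanned more than twice. If there is no violation, $H$ is a ladder.

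The vertices of $H$ complete the submatrix on the chosen rows $v_i,u_j$ and columns $\alpha,\beta,d_i,g_j$. Suppose $H$ has a path model. The nodes $\alpha$ and $\beta$ are distinct, because $Y$ has nonadjacent vertices in these two cliques. The path of $v_i$ contains $[\alpha,\beta]$, $d_i$ and $d_{i+1}$. The path of $v_{i-1}$ contains $[\alpha,\beta]$ and $d_i$ but not $d_{i+1}$, and the path of $v_{i+1}$ contains $[\alpha,\beta]$ and $d_{i+1}$ but not $d_i$. Hence one of $d_i,d_{i+1}$ lies beyond $\alpha$ and the other lies beyond $\beta$. This holds for $1 \leq i<q$, and for a cycle it holds for all $i$ modulo $q$. Since a cycle has odd length, this is a contradiction.

For a path, Lemma~\ref{lem:010}, applied on $v_0$ with the subtrees $v_1$ and $u_1$, gives $\alpha \notin [\beta,d_1]$. So $d_1$ lies beyond $\beta$. Applied on $v_q$ with $v_{q-1}$ and $u_2$, it shows that $d_q$ lies beyond $\alpha$ if $q$ is odd, and beyond $\beta$ if $q$ is even. Either way, this contradicts the alternation. So $H$ is not a path graph, and Lemma~\ref{lem:ladder} applies.

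Finding all of the exits and guards takes time proportional to the sizes of the distinct basic sets and cliques involved. Each of the $O(1)$ other choices takes $O(n+m)$ time.
\end{proof}

Combining the cases gives the main result.

\begin{theorem}\label{thm:main}
Given the adjacency lists of a graph $G$, a deterministic algorithm finds in $O(n+m)$ time either a path model of $G$ or a minimal induced subgraph of $G$ that is not a path graph.
\end{theorem}
\begin{proof}
If $G$ is not chordal, return a chordless cycle of length at least four. Otherwise, run {\tt PathSupport} on the clique matrix of each component. If all calls return trees, joining them gives a path model.

If a call reports a row that is not straight, apply Lemma~\ref{lem:notStraight}. If it reports three marked blocks or a conflict, test whether the rows that tag the three marks or the forced values are straight. There are at most three such rows. If one is not straight, apply Lemma~\ref{lem:notStraight}. Otherwise, three marks give three tails by Lemma~\ref{lem:Descend}, and Lemma~\ref{lem:threeTails} applies, while a conflict is handled by Lemma~\ref{lem:conflict}.
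\end{proof}

\end{document}
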